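\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}_0}

\title{Nonlinear generalized Banach contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvanitakis and Merryfield--Stein proved that a self-map of a complete metric space has a fixed point if every pair of points is contracted by a fixed factor $\lambda<1$ by one of its first $N$ iterates. When $N=1$, classical theorems allow the bound $\lambda d(x,y)$ to be replaced by various nonlinear bounds $\varphi(d(x,y))$. For general $N$ only partial results of this kind were known. We show that, for an arbitrary function $\varphi$, the fixed point theorem holds for $N$ iterates if and only if it holds for one. No continuity is assumed. In particular the theorems of Rakotch, Browder, Boyd--Wong and Matkowski extend to every $N$. We extend the theorems of Meir--Keeler and Kirk in the same way, and obtain a short new proof of the linear case.
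\end{abstract}

\section{Introduction}
Our subject is a weakening of the hypothesis of Banach's fixed point theorem, introduced by Jachymski, Schr\"oder and Stein~\cite{JSS,JS}. Rather than asking a map to contract every pair of points, one asks that every pair is contracted by one of the first few iterates of the map. The iterate may depend on the pair. The following statement was known as the Generalized Banach Contraction Conjecture. All metric spaces in this paper are nonempty.

\begin{theorem}[Arvanitakis~\cite{Arv}, Merryfield--Stein~\cite{MS}]\label{Theorem_linear}
Let $T$ be a self-map of a complete metric space $(X,d)$, let $N\geq 1$ and let $0<\lambda<1$. If $\min_{1\leq i\leq N}d(T^ix,T^iy)\leq \lambda d(x,y)$ for all $x,y\in X$, then $T$ has a fixed point.
\end{theorem}

A map as in Theorem~\ref{Theorem_linear} can be discontinuous, and its orbits can be unbounded. The case of continuous $T$ was settled first, by Merryfield, Rothschild and Stein~\cite{MRS}, using Ramsey's Theorem.

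There is an older way to weaken Banach's hypothesis, which is to replace $\lambda t$ by a nonlinear function $\varphi(t)$. Given $\varphi:(0,\infty)\to[0,\infty)$, we call $T$ a \emph{$(\varphi,N)$-contraction} if
\[
\min_{1\leq i\leq N}d(T^ix,T^iy)\leq \varphi(d(x,y))\qquad\text{for all distinct }x,y\in X.
\]
A $(\varphi,1)$-contraction of a complete metric space is known to have a fixed point in each of the following cases.
\begin{itemize}
\item $\varphi(t)=\lambda(t)t$, where $\lambda:(0,\infty)\to[0,1)$ is non-increasing (Rakotch~\cite{Rak}).
\item $\varphi$ is non-decreasing and right continuous, and $\varphi(t)<t$ for all $t$ (Browder~\cite{Bro}).
\item $\varphi$ is upper semicontinuous from the right, and $\varphi(t)<t$ for all $t$ (Boyd--Wong~\cite{BW}).
\item $\varphi$ is non-decreasing and, with $\varphi(0)=0$, its iterates tend to $0$ pointwise (Matkowski~\cite{Mat75}).
\end{itemize}
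Stein~\cite{Ste} proposed a general programme of finding out which fixed point theorems survive when their hypothesis is shared between several maps. For the theorems just listed, this is the following question.

\begin{problem}\label{Problem_main}
For which $\varphi$ and $N$ does every $(\varphi,N)$-contraction of a complete metric space have a fixed point? In particular, do the four theorems above hold for every $N$?
\end{problem}

Earlier work on this question treats particular classes of $\varphi$ under extra hypotheses. Reich and Zaslavski~\cite{RZ}, extending a result from~\cite{JSS}, studied $(\varphi,N)$-contractions for upper semicontinuous $\varphi$ with $\varphi(t)<t$, under the name \emph{Jachymski--Schr\"oder--Stein contractions}. They showed that an orbit on which $T$ is uniformly continuous must converge, which gives a fixed point if $T$ is also continuous at the limit. Weso{\l}owski~\cite{Wes} showed that in some special cases the constant in Theorem~\ref{Theorem_linear} can be replaced by a continuous function of Rakotch type. As far as we know, none of the four theorems was known to hold for all $N$.

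We solve Problem~\ref{Problem_main} completely. The answer does not depend on $N$.

\begin{theorem}\label{Theorem_main}
Let $\varphi:(0,\infty)\to[0,\infty)$ be any function and let $N\geq 1$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every $(\varphi,1)$-contraction of a complete metric space has a fixed point.
\item Every $(\varphi,N)$-contraction of a complete metric space has a unique fixed point.
\item We have $\varphi(t)<t$ for all $t>0$, and for every $\eps>0$ there is $\delta>0$ such that $\varphi(t)\leq\eps$ whenever $\eps<t<\eps+\delta$.
\end{enumerate}
\end{theorem}

The new implication is (iii)$\implies$(ii). For $N=1$ it follows from a theorem of \'Ciri\'c, Jachymski and Matkowski~\cite{Cir,Jac,Mat80}. The other implications are elementary. Since each of the classical theorems is an instance of (i), all of them now transfer.

\begin{corollary}
The theorems of Rakotch, Browder, Boyd--Wong and Matkowski hold for $(\varphi,N)$-contractions, for every $N$.
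\end{corollary}

Some well-known contractive conditions cannot be expressed by a single function $\varphi$. To cover these as well, we prove a more general result. Its hypothesis is a version for $N$ iterates of conditions used by Leader~\cite{Lea} and Suzuki~\cite{Suz}.

\begin{theorem}\label{Theorem_general}
Let $T$ be a self-map of a complete metric space $(X,d)$ and let $N\geq 1$. Suppose that for every $\eps>0$ there are $\delta>0$ and $k\geq 1$ such that, for all $x,y\in X$,
\begin{equation}\label{Eq_asymptotic}
d(x,y)<\eps+\delta\quad\implies\quad \min_{0\leq i<N}d(T^{n+i}x,T^{n+i}y)<\eps\quad\text{for all }n\geq k.
\end{equation}
Suppose also that at least one of the following holds.
\begin{enumerate}[(a)]
\item $\min_{1\leq i\leq N}d(T^ix,T^iy)\leq d(x,y)$ for all $x,y\in X$.
\item $T^q$ is continuous for some $q\geq 1$.
\end{enumerate}
Then $T$ has a unique fixed point $z$, and $\min_{0\leq i<N}d(T^{n+i}x,z)\to 0$ as $n\to\infty$ for every $x\in X$. If $T$ is continuous at $z$, then $T^nx\to z$ for every $x\in X$.
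\end{theorem}

Case (a) extends the \'Ciri\'c--Jachymski--Matkowski theorem, and hence the theorem of Meir and Keeler~\cite{MK} which it contains.

\begin{corollary}\label{Corollary_CJM}
Let $T$ be a self-map of a complete metric space, and put $m(x,y)=\min_{1\leq i\leq N}d(T^ix,T^iy)$. Suppose that $m(x,y)<d(x,y)$ whenever $x\neq y$, and that for every $\eps>0$ there is $\delta>0$ such that $d(x,y)<\eps+\delta$ implies $m(x,y)\leq\eps$. Then the conclusions of Theorem~\ref{Theorem_general} hold.
\end{corollary}

Case (b) extends Kirk's theorem on asymptotic contractions~\cite{Kir}.

\begin{corollary}\label{Corollary_Kirk}
Let $\varphi_n:[0,\infty)\to[0,\infty)$ converge uniformly to a continuous function $\varphi$ with $\varphi(t)<t$ for $t>0$. Let $T$ be a continuous self-map of a complete metric space such that
\[
\min_{0\leq i<N}d(T^{n+i}x,T^{n+i}y)\leq\varphi_n(d(x,y))
\]
for all $x,y$ and all $n\geq 1$. Then $T$ has a unique fixed point, and every orbit converges to it.
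\end{corollary}

The proofs use neither Theorem~\ref{Theorem_linear} nor Ramsey's Theorem. The central step, Lemma~\ref{Lemma_local_global}, concerns the minimum of an arbitrary finite family of pseudometrics. It also gives the following contraction principle.

\begin{theorem}\label{Theorem_minimum}
Let $d_1,\dots,d_r$ be complete metrics on a set $X$, let $D=\min_i d_i$, and let $S:X\to X$. Suppose that $D(Sx,Sy)<D(x,y)$ whenever $x\neq y$, and that for every $\eps>0$ there is $\delta>0$ such that $D(x,y)<\eps+\delta$ implies $D(Sx,Sy)\leq\eps$. Then $S$ has a unique fixed point.
\end{theorem}

No relation between the metrics $d_1,\dots,d_r$ is assumed here. In particular $D$ need not satisfy even the weak form of the triangle inequality used in the contraction principle of Bessenyei and P\'ales~\cite{BP}.

\section{An example and an outline of the proof}
We begin with an example showing how badly an orbit can behave, even in the linear case.

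\begin{example}
For $n\geq 0$, let $x_n=n+2$ if $3$ divides $n$, and let $x_n=2^{-n}$ otherwise. On the closed set $X=\{0\}\cup\{x_n:n\geq 0\}\subseteq\mathbb R$ define $T0=0$ and $Tx_n=x_{n+1}$. For any $m\neq n$ there is $i\in\{1,2,3\}$ such that $3$ divides neither $m+i$ nor $n+i$, and then
\[
|T^ix_m-T^ix_n|=2^{-i}|2^{-m}-2^{-n}|\leq\tfrac12|x_m-x_n|.
\]
Pairs containing $0$ are similar. So $T$ satisfies the hypothesis of Theorem~\ref{Theorem_linear} with $N=3$, although every orbit other than that of $0$ is unbounded.
\end{example}

Thus we cannot hope to show that orbits are Cauchy. We show instead that they are Cauchy with respect to
\begin{equation}\label{Eq_D}
D(x,y)=\min_{0\leq i<N}d(T^ix,T^iy).
\end{equation}
This is the minimum of $N$ pseudometrics, and the hypothesis says roughly that a power $S$ of $T$ contracts $D$.

Recall how the argument goes when $D$ is a metric. Suppose that $S$ takes pairs at distance less than $\eps+\delta$ to pairs at distance less than $\eps$. Choose a point $y_0$ on the orbit such that $y_1=Sy_0$ is within $\delta$ of $y_0$. If $y$ is within $\eps+\delta$ of $y_0$, then $Sy$ is within $\eps$ of $y_1$, and so within $\eps+\delta$ of $y_0$. Hence a small ball around $y_0$ traps the orbit.

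The step from $y_1$ back to $y_0$ uses the triangle inequality, and this fails for a minimum of pseudometrics. For the two coordinate pseudometrics on $\mathbb R^2$, the point $(0,1)$ is at distance $0$ from both $(0,0)$ and $(1,1)$, which are at distance $1$ from each other. However, closeness to \emph{several} points can force closeness to another. A point at distance $0$ from both $(0,1)$ and $(0,2)$ must have first coordinate $0$, so it is also at distance $0$ from $(0,0)$.

We show that something like this happens in every long enough piece $y_0,\dots,y_L$ of an orbit of $S$. At a suitable scale, there is an index $a$ such that any point close to all of $y_{a+1},\dots,y_L$ is almost as close to $y_a$. The intersection of the balls around $y_a,\dots,y_L$ then traps the orbit. The argument is arranged as follows.
\begin{itemize}
\item Section~\ref{Section_hypergraphs} finds the index $a$ in an exact model, where points are edges of a partite hypergraph and ``close'' means ``intersecting''.
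\item Section~\ref{Section_minima} carries this over to pseudometrics whose values avoid a given interval. It also shows that a minimum of complete metrics retains a form of completeness.
\item Section~\ref{Section_Cauchy} finds such an interval and proves that orbits are Cauchy with respect to $D$.
\item Section~\ref{Section_atoms} produces the fixed point. We find a point $p$ such that the orbit spends a fixed positive proportion of its time in every neighbourhood of $p$. Infinitely many of the iterates $T^tp$ have the same property, with a uniform proportion, and there is room for only finitely many such points.
\end{itemize}

\section{Transversals in $r$-partite hypergraphs}\label{Section_hypergraphs}
An \emph{$r$-partite hypergraph} has a finite vertex set divided into $r$ parts, and each of its edges consists of one vertex from every part. A \emph{partial transversal} is a set with at most one vertex in each part.

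The next lemma is a special case of Alon's partite version of the skew Bollob\'as inequality~\cite{Alo}. We include the short polynomial proof. The same argument is used by Bansal, Eli\'a\v{s}, Koumoutsos and Nederlof~\cite{BEKN}.

\begin{lemma}\label{Lemma_hypergraph}
Let $L=2^r$ and let $e_0,\dots,e_L$ be edges of an $r$-partite hypergraph, not necessarily distinct. There is $a\in\{0,\dots,L-1\}$ such that every partial transversal which meets all of $e_{a+1},\dots,e_L$ also meets $e_a$.
\end{lemma}
\begin{proof}
Label the vertices by distinct positive integers, and let $c_{ij}$ be the label of the vertex of $e_j$ in part $i$. Define real polynomials
\[
P_j(t_1,\dots,t_r)=\prod_{i=1}^r(t_i-c_{ij}),\qquad j=0,\dots,L.
\]
Represent a partial transversal $C$ by the vector $t$ in which $t_i$ is the label of the vertex of $C$ in part $i$, or $0$ if there is none. Then $C$ meets $e_j$ if and only if $P_j(t)=0$.

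The $2^r+1$ polynomials $P_j$ lie in the $2^r$-dimensional space of multilinear polynomials, so they satisfy a nontrivial linear relation. Let $a$ be the least index with a nonzero coefficient in this relation. Since $P_L\neq 0$, we have $a<L$. Now $P_a$ is a linear combination of $P_{a+1},\dots,P_L$, so it vanishes wherever they all do.
\end{proof}

\section{Minima of metrics}\label{Section_minima}
In this section and the next, $d_1,\dots,d_r$ are pseudometrics on a set $X$, and $D=\min_i d_i$. Recall that a pseudometric satisfies the axioms of a metric, except that distinct points may be at distance $0$.

If the distances within a finite set have a gap, then closeness in each $d_i$ is an equivalence relation on that set, and the set can be treated as an $r$-partite hypergraph. Pokrovskiy~\cite[Section~6]{Pok} uses this correspondence, with a gap found by pigeonholing, to study monochromatic covers of bounded diameter. We use it to obtain a substitute for the triangle inequality. Note that nothing is assumed below about gaps in the distances from $y$.

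\begin{lemma}\label{Lemma_gap}
Let $0<\delta\leq\eps$ and $L=2^r$. Let $y_0,\dots,y_L\in X$ be such that none of the numbers $d_i(y_j,y_l)$ lies in $(\delta,2\eps]$. Then there is $a\in\{0,\dots,L-1\}$ such that, for every $y\in X$,
\[
D(y,y_j)<\eps\ \text{ for all }j=a+1,\dots,L\quad\implies\quad D(y,y_a)<\eps+\delta.
\]
\end{lemma}
\begin{proof}
For $j,l\in\{0,\dots,L\}$ write $j\sim_i l$ if $d_i(y_j,y_l)\leq\delta$. By assumption this is equivalent to $d_i(y_j,y_l)\leq 2\eps$. Since $2\delta\leq 2\eps$, the triangle inequality for $d_i$ shows that $\sim_i$ is an equivalence relation. Form an $r$-partite hypergraph whose $i$th part has one vertex for each class of $\sim_i$. For each $j$, let $e_j$ be the edge consisting of the $r$ classes of $j$. Let $a$ be given by Lemma~\ref{Lemma_hypergraph}.

Suppose that $D(y,y_j)<\eps$ for all $j>a$, and put $J_i=\{j:d_i(y,y_j)<\eps\}$. If $j,l\in J_i$ then $d_i(y_j,y_l)<2\eps$, so $J_i$ lies within one class of $\sim_i$. Let $C$ be the partial transversal which contains this class for each $i$ with $J_i\neq\emptyset$.

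Every $j>a$ belongs to some $J_i$, so $C$ meets $e_{a+1},\dots,e_L$. Hence $C$ meets $e_a$. This means that $a\sim_i j$ for some $i$ and some $j\in J_i$. Therefore
\[
D(y,y_a)\leq d_i(y,y_j)+d_i(y_j,y_a)<\eps+\delta.\qedhere
\]
\end{proof}

We also need a substitute for completeness.

\begin{lemma}\label{Lemma_complete}
For $i=1,\dots,r$, let $(u^i_n)_{n\geq 0}$ be a sequence in a complete metric space $(M_i,\rho_i)$. Suppose that $\min_i\rho_i(u^i_m,u^i_n)\to0$ as $m,n\to\infty$. Then there are points $z_i\in M_i$ such that $\min_i\rho_i(u^i_n,z_i)\to 0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
A sequence in a metric space has a Cauchy subsequence if its range is totally bounded. Otherwise it has a subsequence whose pairwise distances are bounded away from $0$. Apply this to $i=1,\dots,r$ in turn. We obtain an infinite set $B$ of indices, a number $\theta>0$ and a set $I\subseteq\{1,\dots,r\}$ with the following properties. For $i\in I$, the sequence $(u^i_m)_{m\in B}$ converges to a point $z_i$. For $i\notin I$, we have $\rho_i(u^i_m,u^i_{m'})\geq\theta$ for all distinct $m,m'\in B$. Choose $z_i$ arbitrarily for $i\notin I$.

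Let $0<\eps<\theta/2$, and choose $n_0$ such that $\min_i\rho_i(u^i_m,u^i_n)<\eps$ for all $m,n\geq n_0$. Fix $n\geq n_0$. There is an $i$ such that $\rho_i(u^i_m,u^i_n)<\eps$ for infinitely many $m\in B$. Any two of these points $u^i_m$ are at distance less than $\theta$, so $i\in I$. Letting $m\to\infty$ through these values gives $\rho_i(z_i,u^i_n)\leq\eps$.
\end{proof}

\section{Contracting a minimum of metrics}\label{Section_Cauchy}
The following notion covers all the maps in the introduction at once.

\begin{definition}\label{Definition_contraction}
A map $S:X\to X$ is an \emph{eventual $D$-contraction} if for every $\eps>0$ there are $\delta>0$ and $k\geq 1$ such that, for all $x,y\in X$,
\[
D(x,y)<\eps+\delta\quad\implies\quad D(S^nx,S^ny)<\eps\quad\text{for all }n\geq k.
\]
\end{definition}

No triangle inequality is needed to see that any two orbits of such a map approach each other.

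\begin{observation}\label{Observation_pairs}
If $S$ is an eventual $D$-contraction, then $D(S^nx,S^ny)\to 0$ for all $x,y\in X$.
\end{observation}
\begin{proof}
Let $\ell$ be the infimum of the sequence $D(S^nx,S^ny)$. Suppose that $\ell>0$, and apply the definition with $\eps=\ell$. Some term is less than $\ell+\delta$, so some later term is less than $\ell$, a contradiction. Thus $\ell=0$. Now for any $\eps>0$ some term is less than $\eps$, and by the definition so are all sufficiently late terms.
\end{proof}

The next lemma is the main step of the proof. It says that if an initial piece of an orbit of bounded length is very small, then an entire tail of the orbit is small.

\begin{lemma}\label{Lemma_local_global}
Let $S$ be an eventual $D$-contraction and let $\eps>0$. There are $\eta>0$ and $K\geq 1$ with the following property. If $x\in X$ satisfies $D(S^mx,S^nx)\leq\eta$ for all $0\leq m,n\leq K$, then $D(S^mx,S^nx)<\eps$ for all $m,n\geq K$.
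\end{lemma}
\begin{proof}
Put $L=2^r$ and $M=r\binom{L+1}{2}+1$. We define $M$ scales, starting from $\eps_1=\eps$. Given $\eps_s$, choose $\delta_s>0$ and $k_s\geq 1$ for it as in Definition~\ref{Definition_contraction}. By decreasing $\delta_s$ we may assume that $\delta_s\leq\eps_s$. Then put $\eps_{s+1}=\delta_s/2$. The numbers $\delta_s$ decrease, and the intervals
\[
I_s=(\delta_s,2\eps_s],\qquad s=1,\dots,M,
\]
are pairwise disjoint, because the right endpoint of $I_{s+1}$ is $\delta_s$. Let
\[
k=\max(k_1,\dots,k_M),\qquad K=Lk,\qquad \eta=\delta_M.
\]
For all $s\leq M$ and all $u,v\in X$ we have
\begin{equation}\label{Eq_scale}
D(u,v)<\eps_s+\delta_s\quad\implies\quad D(S^tu,S^tv)<\eps_s\quad\text{for all }t\geq k.
\end{equation}

Let $x$ be as in the statement, and put $y_j=S^{jk}x$ for $j=0,\dots,L$. There are at most $M-1$ numbers $d_i(y_j,y_l)$ with $j<l$, so some $I_s$ contains none of them. Fix such an $s$. By Lemma~\ref{Lemma_gap} there is $a\leq L-1$ such that, for every $y\in X$,
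\begin{equation}\label{Eq_closure}
D(y,y_j)<\eps_s\ \text{ for all }j=a+1,\dots,L\quad\implies\quad D(y,y_a)<\eps_s+\delta_s.
\end{equation}
Define
\[
U=\{y\in X: D(y,y_j)<\eps_s+\delta_s\text{ for all }j=a,\dots,L\}.
\]

\begin{claim}
If $y\in U$ then $S^ky\in U$.
\end{claim}
\begin{proof}
For $a\leq j\leq L-1$ we have $S^ky_j=y_{j+1}$, so \eqref{Eq_scale} gives $D(S^ky,y_{j+1})<\eps_s$. That is, $D(S^ky,y_j)<\eps_s$ for $j=a+1,\dots,L$. The remaining inequality $D(S^ky,y_a)<\eps_s+\delta_s$ follows by applying \eqref{Eq_closure} to the point $S^ky$.
\end{proof}

For $0\leq n<k$ and all $j\leq L$, our assumption on $x$ gives $D(S^nx,y_j)\leq\eta\leq\delta_s$. So $U$ contains $x,Sx,\dots,S^{k-1}x$. By the claim, it contains $S^nx$ for every $n\geq 0$. In particular,
\[
D(S^{ak}x,S^nx)<\eps_s+\delta_s\qquad\text{for all }n\geq 0.
\]
Finally let $n\geq m\geq K$ and put $t=m-ak$. Then $t\geq k$, since $a\leq L-1$, and $n-t\geq 0$. Applying \eqref{Eq_scale} to $u=S^{ak}x$ and $v=S^{n-t}x$ gives $D(S^mx,S^nx)<\eps_s\leq\eps$.
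\end{proof}

\begin{lemma}\label{Lemma_Cauchy}
If $S$ is an eventual $D$-contraction and $x\in X$, then $D(S^mx,S^nx)\to0$ as $m,n\to\infty$.
\end{lemma}
\begin{proof}
Given $\eps>0$, take $\eta$ and $K$ from Lemma~\ref{Lemma_local_global}. Apply Observation~\ref{Observation_pairs} to the finitely many pairs $(S^mx,S^nx)$ with $m,n\leq K$. This shows that $S^hx$ satisfies the hypothesis of Lemma~\ref{Lemma_local_global} for some $h$. Hence $D(S^mx,S^nx)<\eps$ for all $m,n\geq h+K$.
\end{proof}

\section{Atoms of an orbit}\label{Section_atoms}
Lemmas~\ref{Lemma_complete} and~\ref{Lemma_Cauchy} provide limit points of an orbit. Without continuity these need not be fixed, so we keep track of how often the orbit comes near each of them.

Let $\NN=\{0,1,2,\dots\}$. For $A\subseteq\NN$, let $\mu(A)$ be the limit of $|A\cap\{0,\dots,h-1\}|/h$ as $h\to\infty$ along a fixed non-principal ultrafilter. Then $\mu$ is a finitely additive probability measure which vanishes on finite sets. It is also shift invariant: $\mu\{n:n+t\in A\}=\mu(A)$ for all $t\geq 0$.

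Given a sequence $(x_n)_{n\geq 0}$ in a metric space $(X,d)$, define the \emph{weight} of a point $p\in X$ by
\[
w(p)=\lim_{\eta\downarrow0}\mu\{n:d(x_n,p)<\eta\}.
\]
The limit exists by monotonicity. By shift invariance, it is unchanged if $x_n$ is replaced by $x_{n+t}$.

\begin{observation}\label{Observation_atoms}
For each $c>0$, at most $1/c$ points have weight at least $c$.
\end{observation}
\begin{proof}
Sufficiently small balls around finitely many distinct points are disjoint. So the weights of these points have sum at most $1$.
\end{proof}

For a map $T:X\to X$ and the function $D$ from \eqref{Eq_D}, we have $D(Tx,Ty)=\min_{1\leq i\leq N}d(T^ix,T^iy)$. This gives a useful way to read condition (a) of Theorem~\ref{Theorem_general}.

\begin{observation}\label{Observation_monotone}
If $T$ satisfies (a), then $D(Tx,Ty)\leq D(x,y)\leq d(x,y)$ for all $x,y\in X$.
\end{observation}
\begin{proof}
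The inequality $D(Tx,Ty)\leq d(T^ix,T^iy)$ holds for $i=0$ by (a), and for $1\leq i<N$ by the definition of $D$. Taking the minimum over $i$ gives the first inequality. The second is immediate from \eqref{Eq_D}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{Theorem_general}]
Let $D$ be as in \eqref{Eq_D}. It is the minimum of the $N$ pseudometrics $(x,y)\mapsto d(T^ix,T^iy)$ with $0\leq i<N$. Let $\eps,\delta,k$ be as in \eqref{Eq_asymptotic}. If $D(x,y)<\eps+\delta$, then \eqref{Eq_asymptotic} applies to $T^ix$ and $T^iy$ for some $i<N$, so $D(T^nx,T^ny)<\eps$ for all $n\geq k+N$. Thus $T$ is an eventual $D$-contraction.

Fix $x_0\in X$, put $x_n=T^nx_0$, and let $w$ be the weight function of this sequence.

\begin{claim}
Some point $p\in X$ has $w(p)\geq 1/N$.
\end{claim}
\begin{proof}
By Lemma~\ref{Lemma_Cauchy} we have $\min_{0\leq i<N}d(x_{m+i},x_{n+i})\to0$ as $m,n\to\infty$. Lemma~\ref{Lemma_complete}, applied to the $N$ sequences $(x_{n+i})_{n\geq 0}$ in $(X,d)$, gives points $z_0,\dots,z_{N-1}$ with $\min_i d(x_{n+i},z_i)\to0$. So for every $\eta>0$ the $N$ sets $\{n:d(x_{n+i},z_i)<\eta\}$ cover all but finitely many elements of $\NN$, and their measures have sum at least $1$. Letting $\eta\downarrow0$ gives $\sum_i w(z_i)\geq 1$.
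\end{proof}

\begin{claim}
For this point $p$, there are infinitely many $t\geq 0$ with $w(T^tp)\geq 1/N^2$.
\end{claim}
\begin{proof}
First suppose that (a) holds, and let $t\geq 0$. Repeated use of Observation~\ref{Observation_monotone} gives $D(x_{n+t},T^tp)\leq d(x_n,p)$ for all $n$. Hence, for every $\eta>0$,
\[
\{n:d(x_n,p)<\eta\}\subseteq\bigcup_{i=0}^{N-1}\{n:d(x_{n+t+i},T^{t+i}p)<\eta\}.
\]
Taking measures and letting $\eta\downarrow0$ gives $w(p)\leq\sum_{i=0}^{N-1}w(T^{t+i}p)$. So among any $N$ consecutive iterates of $p$ there is one of weight at least $1/N^2$.

Now suppose that (b) holds. For any $u\in X$ and $\eta>0$ there is $\eta'>0$ such that $d(x_n,u)<\eta'$ implies $d(x_{n+q},T^qu)<\eta$. Therefore $w(T^qu)\geq w(u)$. By induction, $w(T^{jq}p)\geq 1/N$ for all $j\geq 0$.
\end{proof}

By Observation~\ref{Observation_atoms}, only finitely many points have weight at least $1/N^2$. So $T^sp=T^tp$ for some $s<t$, and $u=T^sp$ is a periodic point. The sequence $D(T^nu,T^{n+1}u)$ is periodic, and it tends to $0$ by Observation~\ref{Observation_pairs}. Hence $D(u,Tu)=0$. This means that $T^iu=T^{i+1}u$ for some $i$, so $z=T^iu$ is a fixed point.

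For any $x\in X$, Observation~\ref{Observation_pairs} gives
\[
\min_{0\leq i<N}d(T^{n+i}x,z)=D(T^nx,T^nz)\to0.
\]
If $x$ is also fixed, this says that $d(x,z)=0$, so the fixed point is unique.

Finally suppose that $T$ is continuous at $z$, and let $\eps>0$. Since $Tz=z$, every iterate of $T$ is continuous at $z$. So there is $\eta>0$ such that $d(y,z)<\eta$ implies $d(T^jy,z)<\eps$ for all $0\leq j\leq N$. For all large $n$ there is $i<N$ with $d(T^{n+i}x,z)<\eta$, and then $d(T^{n+N}x,z)<\eps$. Thus $T^nx\to z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary_CJM}]
Condition (a) holds by the first assumption. Given $\eps>0$, take $\delta$ from the second assumption, and suppose that $d(x,y)<\eps+\delta$. Then $d(T^ix,T^iy)\leq\eps$ for some $1\leq i\leq N$. It follows that
\[
D(T^{i+1}x,T^{i+1}y)=m(T^ix,T^iy)<\eps,
\]
trivially if $T^ix=T^iy$, and by the first assumption otherwise. By Observation~\ref{Observation_monotone}, we get $D(T^nx,T^ny)<\eps$ for all $n\geq N+1$. So \eqref{Eq_asymptotic} holds with $k=N+1$, and Theorem~\ref{Theorem_general} applies.
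\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary_Kirk}]
Let $\eps>0$. By continuity $\varphi(0)=0$, so the maximum of $\varphi$ on $[0,\eps]$ is less than $\eps$. The same is then true on $[0,\eps+\delta]$ for some $\delta>0$. By uniform convergence, $\varphi_n<\eps$ on $[0,\eps+\delta]$ for all large $n$. So \eqref{Eq_asymptotic} and (b) hold, and Theorem~\ref{Theorem_general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_minimum}]
The map $S$ does not increase $D$, and the two assumptions show that it is an eventual $D$-contraction with $k=2$. Let $x_n=S^nx_0$ be any orbit, and let $w_i$ be its weight function in $(X,d_i)$. Lemmas~\ref{Lemma_Cauchy} and~\ref{Lemma_complete} give points $z_1,\dots,z_r$ with $\min_i d_i(x_n,z_i)\to0$. As before, $\sum_i w_i(z_i)\geq 1$. Fix $i$ such that $p=z_i$ has $w_i(p)\geq 1/r$.

For all $n,t\geq 0$ we have $D(x_{n+t},S^tp)\leq d_i(x_n,p)$. Hence $w_i(p)\leq\sum_{j=1}^r w_j(S^tp)$. So every $S^tp$ has weight at least $1/r^2$ in one of the $r$ metrics. By Observation~\ref{Observation_atoms}, the orbit of $p$ is finite, so it contains a periodic point $u$. The periodic sequence $D(S^nu,S^{n+1}u)$ tends to $0$ by Observation~\ref{Observation_pairs}, so $D(u,Su)=0$. Since each $d_j$ is a metric, $Su=u$. Two distinct fixed points would contradict the first assumption.
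\end{proof}

It remains to deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{Theorem_main}]
(iii)$\implies$(ii): Let $T$ be a $(\varphi,N)$-contraction of a complete metric space. In the notation of Corollary~\ref{Corollary_CJM}, we have $m(x,y)\leq\varphi(d(x,y))<d(x,y)$ for $x\neq y$. With $\eps$ and $\delta$ as in (iii), we have $\varphi\leq\eps$ on all of $(0,\eps+\delta)$. So Corollary~\ref{Corollary_CJM} applies.

(ii)$\implies$(i): Every $(\varphi,1)$-contraction is a $(\varphi,N)$-contraction.

(i)$\implies$(iii): If $\varphi(t)\geq t$ for some $t$, then the map which swaps two points at distance $t$ contradicts (i). So $\varphi(t)<t$ for all $t$. Suppose that the second part of (iii) fails for some $\eps$. Then the set $E=\{t>\eps:\varphi(t)>\eps\}$ has infimum $\eps$. Choose $t_0\in E$, and given $t_n$ choose $t_{n+1}\in E$ with $t_{n+1}<\varphi(t_n)$. The sequence $(t_n)$ is decreasing, so setting $d(m,n)=t_{\min(m,n)}$ for $m\neq n$ defines an ultrametric on $\NN$. It is complete, because all nonzero distances exceed $\eps$. The map $n\mapsto n+1$ is a $(\varphi,1)$-contraction with no fixed point, contradicting (i).
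\end{proof}

\section{Concluding remarks}
The hypotheses of our results cannot be relaxed in several natural directions. In Theorem~\ref{Theorem_general}, one cannot drop both (a) and (b). The map on $[0,1]$ with $T0=1$ and $Tx=x/2$ for $x>0$ satisfies \eqref{Eq_asymptotic} with $N=1$, and has no fixed point.

There is also no analogue of Theorem~\ref{Theorem_main} for Kannan's condition~\cite{Kan}, which bounds $d(Tx,Ty)$ by $\lambda(d(x,Tx)+d(y,Ty))$ for some $\lambda<1/2$. Let $T$ cyclically permute three points whose mutual distances are $1,1,\lambda$. Then for all $x\neq y$,
\[
\min_{1\leq i\leq 3}d(T^ix,T^iy)=\lambda\leq\lambda\bigl(d(x,Tx)+d(y,Ty)\bigr).
\]

Sehgal~\cite{Seh} showed that a continuous self-map of a complete metric space has a fixed point if, for each $x$, a single iterate $T^{n(x)}$ contracts all pairs containing $x$ by a fixed factor. One might therefore hope to let $N$ vary in Theorem~\ref{Theorem_main}. This fails even for linear $\varphi$, whether $N$ depends on a point or on the distance.

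\begin{proposition}
There is a continuous self-map $T$ of a bounded complete metric space which has no periodic point and has the following property. For all $x\neq y$ there is $i\geq 1$ with $d(T^ix,T^iy)\leq d(x,y)/2$, and the least such $i$ is bounded both by a function of $x$ and by a function of $d(x,y)$.
\end{proposition}
\begin{proof}
Let $B=\{0,1,3\}$ and $C=\{2,4,5,6\}$. Every residue modulo $7$ is a difference of two elements of $B$, and also of two elements of $C$. For $k\geq 1$, let $A_k$ consist of those $n\in\NN$ whose lowest $k-1$ digits in base $7$ lie in $C$ and whose next digit lies in $B$. Since $0\in B$, these sets partition $\NN$. For $m\neq n$, put $d(m,n)=2^{-k}$ if $m,n\in A_k$, and $d(m,n)=1$ if they lie in different parts. This is a complete ultrametric on $\NN$ in which every point is isolated. Let $Tn=n+1$.

For any integer $h$ and any $k$, there is a residue $b$ modulo $7^k$ such that both $b$ and $b+h$ are residues of elements of $A_k$. Indeed, we can choose the digits of $b$ from the lowest upwards. Whatever the carry is, the difference property lets us place the current digits of $b$ and $b+h$ both in $C$, or both in $B$. Membership of $A_k$ depends only on the residue modulo $7^k$. So for all $m,n$ there is $1\leq i\leq 7^k$ with $m+i,n+i\in A_k$.

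Thus if $d(m,n)=2^{-j}$, then some $i\leq 7^{j+1}$ halves this distance. If $m\in A_k$, then $j\leq k$, so we also have $i\leq 7^{k+1}$.
\end{proof}

We finish with two questions. To obtain $\eta$ in Lemma~\ref{Lemma_local_global}, we iterated the map $\eps\mapsto\delta/2$ a number of times which is exponential in $r$. Would a number polynomial in $r$ suffice? The second question concerns Austin's theorem~\cite{Aus} that two commuting continuous self-maps $f,g$ of a complete metric space have a common fixed point if, for some $\lambda<1$ and all $x,y$,
\[
\min\{d(fx,fy),d(gx,gy)\}\leq\lambda d(x,y).
\]
Does this remain true with $\varphi(d(x,y))$ on the right, for every $\varphi$ satisfying condition (iii) of Theorem~\ref{Theorem_main}?

\end{document}
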